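# A short proof of the Cantorval criterion for multigeometric series with integer base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pratsiovytyi, Vynnyshyn and Vynnyshyn use a finite graph to decide whether a set of base-$s$ expansions with restricted integer digits contains an interval, and whether it has finitely many maximal intervals. This gives a Cantorval criterion for multigeometric series. We reprove these results in full by following the endpoints of the intervals. We also show that, for multigeometric series, the colour of a single vertex determines the topological type.

## 1. Previous results and what is new

Kakeya [K] began the study of sets of subsums. The basic classification is the following.

**Classification theorem** (Guthrie–Nymann [GN], with the proof completed in [NS]). *The set of subsums of a convergent series of positive terms is a finite union of closed intervals, a Cantor set, or a Cantorval.*

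A *Cantorval* is a set homeomorphic to the union of the ternary Cantor set and the intervals removed at the odd steps of its construction. Throughout, intervals are nondegenerate, and a *maximal interval* of a set is a nondegenerate connected component. In the three cases of the classification, the number of maximal intervals is respectively finite and positive, zero, and infinite.

For multigeometric series, sufficient conditions for a Cantorval were given in [BFS] and by Nowakowski (see [PVV]). For integer coefficients and ratio $1/s$, a necessary and sufficient condition was obtained in [PVV]. That is the only proof of the criterion known to me, although I have not been able to search the literature.

This note makes two contributions.

1. **A simpler proof of the theorems of [PVV].** Their main step is Theorem B below. They prove it with eight lemmas, five of which exclude different configurations by constructing infinite families of paths. Here all the necessary conditions follow at once from one observation: a nonempty finite set mapped into itself by an injective affine contraction consists of the fixed point alone.
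2. **A simpler Cantorval criterion.** Only the colour of one vertex matters (Theorem D).

The graph, the colours and the statements of Theorems A–C are from [PVV]. Part (a) of our lemma is also theirs, and we reprove it by the same approximation idea. Attaching a set to each vertex is the usual graph-directed viewpoint [MW]. The only result we quote is the classification theorem. As in [PVV], it serves only to name the topological type once the maximal intervals have been counted.

## 2. Statements

Fix an integer $s\ge2$ and a finite set $V$ of nonnegative integers with $0\in V$. Put
$$C=\Big\{\sum_{k\ge1}v_ks^{-k}:v_k\in V\Big\},\qquad M=\Big\lfloor\frac{\max V}{s-1}\Big\rfloor+1,\qquad J=\{0,\dots,M-1\}.$$
The set $C$ is compact, being a continuous image of $V^{\mathbb N}$. Also $C\subset[0,M)$ and $sC=C+V$, where arithmetic on sets is elementwise.

**The graph.** For $q\subset J$ and $d\in\{0,\dots,s-1\}$, draw an edge labelled $d$ from $q$ to
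$$q\cdot d=(sq+d-V)\cap J.$$
For a word $w$, let $q\cdot w$ be the vertex reached from $q$ by reading $w$. Let $G'$ be the graph on the vertices reachable, in zero or more steps, from the singletons $\{j\}$, $j\in J$. From now on all vertices belong to $G'$.

This is the graph $G'$ of [PVV]. Their prefix $(p_0,\dots,p_{M-1})$ is our set $\{j:p_{M-1-j}=1\}$, and their transition formula, after rescaling, is the one above.

A *class* is a strongly connected component containing at least one edge. It is *terminal* if no edge leaves it. Every vertex reaches a terminal class, and the vertex $\varnothing$, if present, forms one.

**Colours.** A vertex is

- *black* if it does not reach $\varnothing$;
- *white* if it reaches no terminal class other than $\{\varnothing\}$, or equivalently, if it reaches no black vertex;
- *mixed* ("black-and-white") otherwise.

This is the recursive colouring of [PVV], unrolled. Colour is constant on classes. Black vertices reach only black vertices, and white vertices reach only white ones.

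A class is *cyclic* if each of its vertices has exactly one outgoing edge that stays in the class. If that edge from $q$ has label $d$, then $q$ has property

- $D_1$ if $q\cdot c$ is black for all $c<d$ and white for all $c>d$;
- $D_2$ if $q\cdot c$ is white for all $c<d$ and black for all $c>d$.

**Theorem A.** *$C$ contains an interval if and only if $G'$ has a terminal class other than $\{\varnothing\}$.*

**Theorem B.** *$C$ has finitely many maximal intervals if and only if all of the following hold:*

- (i) *every mixed class is cyclic;*
- (ii) *there is no path between distinct mixed classes;*
- (iii) *in each mixed class, either all vertices have $D_1$ or all have $D_2$.*

In the next two theorems, $k_1,\dots,k_m$ are positive integers and $V=\{\sum_i\varepsilon_ik_i:\varepsilon_i\in\{0,1\}\}$. Thus $C$ is the set of subsums of
$$\frac{k_1}{s}+\dots+\frac{k_m}{s}+\frac{k_1}{s^2}+\dots+\frac{k_m}{s^2}+\cdots.$$

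**Theorem C.** *$C$ is a Cantorval if and only if $G'$ has a terminal class other than $\{\varnothing\}$ and at least one of* (i)–(iii) *fails.*

**Theorem D (new).** *$C$ is a Cantor set, a Cantorval, or a finite union of intervals according as the vertex $\{0\}$ is white, mixed, or black.*

## 3. The meaning of the colours

Let $I=(0,1)$, and attach to each vertex the relatively closed set
$$C_q=(C-q)\cap I.$$
Put $f_d(x)=(x+d)/s$, and $f_w=f_{d_1}\circ\dots\circ f_{d_n}$ for $w=d_1\dots d_n$. The sets $f_w(I)$ are the open $s$-adic subintervals of $I$.

Let $x\in I$. Since $sC=C+V$, we have $f_d(x)\in C_q$ exactly when $x+i\in C$ for some $i\in sq+d-V$. Such an integer $i$ necessarily lies in $J$, so this says that $x\in C_{q\cdot d}$. By induction,
$$x\in C_{q\cdot w}\iff f_w(x)\in C_q\qquad(x\in I).\tag{1}$$

**Lemma.** (a) *$q$ is black if and only if $C_q=I$.* (b) *$q$ is white if and only if $C_q$ contains no interval.*

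*Proof.* (a) If $q\cdot w=\varnothing$, then $f_w(I)$ misses $C_q$ by (1).

Conversely, let $q$ be black. For every word $w=d_1\dots d_n$ there is some $i\in q\cdot w$. By the definition of the edges,
$$is^{-n}=j+\sum_{k=1}^n(d_k-v_k)s^{-k}\qquad\text{for some }j\in q,\ v_k\in V.$$
Since $\sum_{k\le n}v_ks^{-k}\in C$, the point $\sum_{k\le n}d_ks^{-k}$ is within $Ms^{-n}$ of $C-q$. This holds for all words of all lengths, so the closed set $C-q$ contains $I$.

(b) Every subinterval of $I$ contains some $f_w(I)$. By (1) and (a), $C_q$ therefore contains an interval exactly when some $q\cdot w$ is black. ∎

**Proof of Theorem A.** $C$ contains an interval if and only if some $C_{\{j\}}$ does. By (b), this means that some $\{j\}$ reaches a terminal class other than $\{\varnothing\}$. Every vertex of $G'$ is reachable from some $\{j\}$, so the theorem follows. ∎

## 4. Proof of Theorem B

Let $E_q$ be the set of points of $I$ that are endpoints of maximal intervals of $C_q$. By the lemma,
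$$q\text{ is mixed}\iff E_q\ne\varnothing.$$
Membership in $E_q$ is a local property: it means that $C_q$ contains a one-sided neighbourhood of the point but no two-sided one. Hence (1) gives
$$x\in E_{q\cdot w}\iff f_w(x)\in E_q\qquad(x\in I).\tag{2}$$
The sets $j+E_{\{j\}}$, $j\in J$, together comprise the noninteger endpoints of the maximal intervals of the bounded set $C$. So $C$ has finitely many maximal intervals if and only if every $E_{\{j\}}$ is finite. By (2), this holds if and only if **every $E_q$ is finite**.

**Necessity.** Suppose every $E_q$ is finite. Let $q\to q\cdot d$ be an edge inside a mixed class. Extend it to a closed walk, so that $q\cdot w=q$ for a word $w$ beginning with $d$.

By (2), $f_w$ maps the nonempty finite set $E_q$ into itself. Every point other than the fixed point of $f_w$ has an infinite orbit. Therefore
$$E_q=\{x\},\qquad x=f_w(x)\in f_d(I).$$
Thus $C_q$ has exactly one maximal interval, which is either $(0,x]$ or $[x,1)$.

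In the first case, (1) and the lemma show that $q\cdot c$ is black for $c<d$ and white for $c>d$. Moreover, $q\cdot d$ is again in the first case, with maximal interval $(0,f_d^{-1}(x)]$. In the second case the colours are interchanged, and $q\cdot d$ is again in the second case.

So the edge labelled $d$ is the only edge from $q$ to a mixed vertex, which gives (i) and (ii). The same case persists around the class, which gives (iii).

**Sufficiency.** Assume (i) and (iii), and suppose that some $E_q$ is infinite. The intervals $f_d(I)$ cover all but finitely many points of $I$, so by (2) some $E_{q\cdot d}$ is infinite. Repeating this step until a vertex recurs, we may assume that $q$ lies in a class. This class is mixed, hence cyclic. Suppose its vertices have $D_1$; the case $D_2$ is symmetric.

Let $d_1d_2\dots$ be the labels of the infinite walk from $q$ inside the class, and put $x=\sum_k d_ks^{-k}$. For an irrational $y\in I\setminus\{x\}$, let $w$ be its base-$s$ expansion up to and including the first digit at which it differs from $d_1d_2\dots$. Then $y\in f_w(I)$. By $D_1$, the vertex $q\cdot w$ is black if $y<x$ and white if $y>x$.

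By (1) and the lemma, every irrational in $(0,x)$ belongs to $C_q$, and no irrational in $(x,1)$ is interior to $C_q$. Thus the relatively closed set $C_q$ contains $(0,x)$ and contains no subinterval of $(x,1)$. Hence $E_q\subset\{x\}$, a contradiction. ∎

## 5. The Cantorval criteria

**Proof of Theorem C.** By the classification theorem, $C$ is a Cantorval exactly when it contains an interval and its maximal intervals are infinite in number. Apply Theorems A and B. ∎

This completes the proof of the results of [PVV]. The one-vertex criterion does not need Theorem B.

**Proof of Theorem D.** We have $C_{\{0\}}=C\cap I$ and $\{0\}\cdot0=\{0\}$. By the classification theorem, it suffices to count maximal intervals in each case.

*White.* The set $C\cap I$ contains no interval. Since $s^{-n}C\subset C\cap[0,1)$ for large $n$, neither does $C$.

*Mixed.* The set $E_{\{0\}}\subset(0,1)$ is nonempty, and by (2) it is mapped into itself by $x\mapsto x/s$. It is therefore infinite, so $C$ has infinitely many maximal intervals.

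*Black.* Here $I\subset C$, and we use Kakeya's classical argument. Arrange the terms of the series as $a_1\ge a_2\ge\cdots$ and put $\rho_n=\sum_{i>n}a_i$. A subsum that uses one of $a_1,\dots,a_n$ is at least $a_n$, and any other subsum is at most $\rho_n$. Since $I\subset C$, it follows that $a_n\le\rho_n$ whenever $a_n\le1$, say for all $n>N$.

Given $y\in[0,\rho_N]$, go through $a_{N+1},a_{N+2},\dots$, subtracting each term that does not exceed the current remainder. By induction, the remainder after step $n$ lies in $[0,\rho_n]$, so it tends to zero. Hence the subsums of this tail fill $[0,\rho_N]$, and $C$ is a finite union of translates of that interval. ∎

**Example.** For the Guthrie–Nymann series, $s=4$, $V=\{0,2,3,5\}$ and $J=\{0,1\}$. We have $(\{0\}\cdot1)\cdot3=\varnothing$ and $\{0\}\cdot3=J$. Also $J\cdot d=J$ for every $d$, so $J$ is black. Thus $\{0\}$ is mixed and $C$ is a Cantorval.
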